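# Rigorous bounds on the linear resistivity of the three-dimensional XY spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear resistivity of the nearest-neighbor XY spin glass on the cubic lattice is studied analytically for resistively-shunted-junction dynamics in the thermodynamic limit. It is proved that the resistivity never exceeds the Gibbs weight of the configurations that lack spin-glass order. It is therefore exactly zero in a spin-glass phase, with or without replica symmetry breaking, while it is shown to be positive at high temperatures. With no assumption on the ordering, it is further proved that the resistivity vanishes faster than every power of the temperature, uniformly in the sample size. This holds for Gaussian couplings and for any other coupling law with a bounded density. The existence of the spin-glass phase itself is not proved.

## I. Introduction

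The nature of the low-temperature state of the three-dimensional (3D) XY spin glass has been debated since Villain drew attention to its chiral degrees of freedom [1]. Kawamura and Li reported a chiral glass without spin-glass order [2]. Lee and Young found a common transition for spins and chiralities [3], and larger samples showed marginal behavior [4]. With linear sizes up to 40, Obuchi and Kawamura obtained two transitions, at $T_{SG}=0.275^{+0.013}_{-0.052}$ and $T_{CG}=0.313^{+0.013}_{-0.018}$ [5].

The model also describes granular superconductors with random $\pi$ junctions, where the central quantity is the linear resistivity. After earlier dynamical studies [6], Chen simulated the resistively-shunted-junction (RSJ) dynamics on a $64^3$ lattice [7]. He observed that the resistivity tends to zero at low temperatures, and located a transition at $T_g=0.33\pm0.02$, which he identified with the spin-glass transition.

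Two steps in this picture have, to our knowledge, no proof. The first is that the resistivity of an infinite sample becomes small at all as $T$ is lowered. This is not automatic, because the XY spin glass has soft modes and arbitrarily weak bonds. The second is that glassy order of the phases implies zero resistivity. This is expected from scaling arguments [8,9] and from a mean-field calculation for a quantum granular model [10].

In this paper both steps are proved for the model of Ref. [7]. The resistivity is bounded by a purely static quantity that vanishes in a spin-glass phase (Theorem 1). Unconditionally, it is $O(T^k)$ for every $k$ (Theorem 2). Section II describes the model and a variational formula, Sec. III gives the results and their proofs, and Sec. IV summarizes them.

## II. Model and dynamic method

We take a periodic cubic lattice with $N=L^3$ sites and
$$H=-\sum_e J_e\cos\delta_e,\qquad \delta_e=\theta_j-\theta_i+\Delta_\mu ,\tag{1}$$
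where $e=(i,j)$ and $j=i+\hat\mu$. The couplings are independent and identically distributed. As in Ref. [7], the twists $\Delta_x,\Delta_y$ fluctuate [11] and $\Delta_z=0$. The configurations $\delta$ modulo $2\pi$ form a torus with tangent space
$$\mathcal W=\{w:\ w_e=\varphi_j-\varphi_i+a_\mu,\ \varphi\text{ periodic},\ a_z=0\}.$$
Gibbs averages on this torus are written $\langle\cdot\rangle$, and disorder averages $[\cdot]$.

Let $u_e=1$ on the $x$ bonds and $u_e=0$ otherwise, and let $\Pi$ be the orthogonal projection on $\mathcal W$. The total current $\dot\delta_e+J_e\sin\delta_e+\eta_e$ is conserved at each site and has mean $I$ along $x$ and zero along $y$. Thus the RSJ equations read
$$\dot\delta=\Pi(Iu-\nabla H-\eta),\tag{2}$$
with independent white noises $\eta_e$ of strength $2T$. If $E$ is the steady voltage per $x$ bond, the linear resistivity is $R_L=\lim_{I\to0}E/I$. We set $R(T)=\limsup_{L\to\infty}[R_L]$.

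Our method is the standard variational formula for a mobility [12]:
$$R_L=\frac1N\min_f\big\langle|u+\Pi\nabla f|^2\big\rangle ,\tag{3}$$
where $f$ runs over smooth functions on the torus.

To derive it, note that the minimizer $f_*$ solves an elliptic equation, which says that $v=u+\Pi\nabla f_*$ obeys $\operatorname{div}(e^{-H/T}v)=0$. By Itô's formula the multivalued function $u\cdot\delta+f_*$ then has drift $I\,u\cdot v$. Since $f_*$ is bounded, $NE/I$ is the steady-state mean of $u\cdot v$. As $I\to0$ this tends to $\langle u\cdot v\rangle=\langle|v|^2\rangle$, which proves Eq. (3).

In particular $R_L\le1$, and
$$|u\cdot w+\partial_wf|\le G(\delta)\,|w|\ \text{ for all }w\in\mathcal W\quad\Longrightarrow\quad R_L\le\langle G^2\rangle/N.\tag{4}$$

## III. Results and discussions

### A. Phase coherence and zero resistivity at finite temperature

Extend $\delta$ periodically to $\mathbb Z^3$, and define unit complex spins by $s_0=1$ and $s_j=s_ie^{i\delta_e}$. For two independent replicas $\delta,\delta'$ of the same sample, put
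$$Q_x=\ell^{-3}\sum_{y\in x+\{0,\dots,\ell-1\}^3}s_y\overline{s'_y},\qquad Y_x(\delta)=\langle|Q_x|^2\rangle',$$
where the prime denotes the average over $\delta'$.

The symmetry $\delta'\to-\delta'$ gives $Y=\langle q^2\rangle'$. Here $q^2=\sum_{\alpha\beta}q_{\alpha\beta}^2\in[0,1]$ is the usual squared overlap of the two-component spins in the cube [3,5]. So $[\langle Y\rangle]$ is the standard spin-glass order parameter at scale $\ell$. The weight of the configurations without order is
$$P_0(T)=\lim_{\epsilon\to0}\ \limsup_{\ell\to\infty}\ \limsup_{L\to\infty}\ \mathrm{Prob}(Y<\epsilon),$$
where the probability is over both the couplings and $\delta$.

**Theorem 1.** *For every coupling law and every $T>0$, $R(T)\le P_0(T)$.*

*Proof.* Regard $Q_x$, as a function of $\delta'$, as a vector $\psi_x(\delta)$ in the $L^2$ space of the Gibbs measure. Then $\|\psi_x\|^2=Y_x$. The inner product $(\cdot,\cdot)$ is antilinear in its first argument. For $0<\epsilon\le1$ and $x^\pm=x\pm\ell\hat x$, define
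$$n_x=\frac{\psi_x}{\sqrt{Y_x+\epsilon}},\qquad f=-\frac1\ell\sum_x\operatorname{Im}(n_x,n_{x^+}).$$
A shift of $x$ by a lattice period multiplies all $\psi_x$ by one unimodular function. The summand is therefore periodic, and the sum is over one period.

Write $w\in\mathcal W$ as $w_e=\phi_j-\phi_i$ on $\mathbb Z^3$, with $\phi_0=0$. Let $\bar\phi_x$ and $\sigma_x^2$ be the mean and variance of $\phi$ in the cube at $x$. The Poincaré inequality on the cube gives $\sum_x\sigma_x^2\le\ell^2|w|^2/4$.

We have $\|\partial_w\psi_x-i\bar\phi_x\psi_x\|\le\sigma_x$. The map $\psi_x\mapsto n_x$ commutes with phase factors and is $\epsilon^{-1/2}$-Lipschitz, so
$$\partial_wn_x=i\bar\phi_xn_x+\xi_x,\qquad\|\xi_x\|\le\sigma_x/\sqrt\epsilon .$$

The quantity $m_x=(\bar\phi_{x^+}-\bar\phi_x)/\ell$ is a translation-invariant average of $w$ over $x$ bonds. Hence $\sum_x m_x=u\cdot w$ and $\sum_x m_x^2\le|w|^2$. Differentiating $f$ and shifting one sum gives
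$$u\cdot w+\partial_wf=\sum_xm_x\big(1-\operatorname{Re}(n_x,n_{x^+})\big)-\frac1\ell\sum_x\operatorname{Im}(\xi_x,n_{x^+}-n_{x^-}).$$

Next, $|1-\operatorname{Re}(n_x,n_{x^+})|\le\epsilon/(Y_x+\epsilon)+\|n_{x^+}-n_x\|$. Put $D_\ell=[\langle|Q_{x^+}-Q_x|^2\rangle]$, averaged over both replicas. Equation (4), with the Cauchy–Schwarz and Minkowski inequalities, yields
$$[R_L]^{1/2}\le\Big[\Big\langle\frac{\epsilon^2}{(Y+\epsilon)^2}\Big\rangle\Big]^{1/2}+\frac{2\sqrt{D_\ell}}{\epsilon}.\tag{5}$$

It remains to choose $\ell$. For fixed replicas, $s_x\overline{s'_x}$ is a plane wave times a periodic function. It is thus a sum of orthogonal plane waves whose squared amplitudes add up to one. A wave with $x$ component $\kappa\in[-\pi,\pi]$ enters the spatial mean of $|Q_{x^+}-Q_x|^2$ with a factor at most
$$4\sin^2\frac{\kappa\ell}2\;\frac{\sin^2(\kappa\ell/2)}{\ell^2\sin^2(\kappa/2)}\le\min\Big\{\kappa^2\ell^2,\frac{4\pi^2}{\kappa^2\ell^2}\Big\}.$$
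Summing over $\ell=2^j$ gives $\sum_jD_{2^j}\le16\pi/3<17$.

So for each $L$, some $j$ with $j_0<j\le j_0+K$ has $D_{2^j}\le17/K$. The square of the first term in Eq. (5) is at most $\mathrm{Prob}(Y<\sqrt\epsilon)+\epsilon$. Now let $L\to\infty$, $j_0\to\infty$, $K\to\infty$ and $\epsilon\to0$, in this order. ∎

We have $P_0=0$ in both standard pictures of a spin-glass phase. In the droplet picture $Y$ tends to a positive constant, and this is immediate.

With replica symmetry breaking, suppose that the order parameter has a positive lower limit $\bar q$ and that $q^2$ obeys the Ghirlanda–Guerra identities [13] in the limit. For $F_n=\prod_{a=2}^n(1-q_{1a}^2)$ these state that
$$n[\langle F_nq^2_{1,n+1}\rangle]=[\langle F_n\rangle][\langle q^2_{12}\rangle]+\sum_{a=2}^n[\langle F_nq_{1a}^2\rangle]+o(1).$$
The last sum is nonnegative, so in the limit
$$[\langle(1-Y)^n\rangle]=[\langle F_{n+1}\rangle]\le\prod_{a=1}^n(1-\bar q/a).$$
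The left side bounds $(1-\epsilon)^n\,\mathrm{Prob}(Y<\epsilon)$, and the right side tends to zero with $n$. Hence $P_0=0$.

The high-temperature side is Ohmic.

**Proposition.** *If $T>10[|J|]$, then $\liminf_{L\to\infty}[R_L]>0$.*

*Proof.* Following the Edwards–Sokal construction [14], given $\delta$ we open each bond independently with probability $1-e^{-(|J_e|+J_e\cos\delta_e)/T}$. After the disorder average, any $n$ given bonds are open with probability at most $p^n$, where $p=2[|J|]/T<1/5$. The length $d_i$ of the longest open self-avoiding path from $i$ therefore has an exponential tail, uniformly in $L$.

With probability tending to one, no open cycle winds around the sample. In that case let $\chi_i$ be minus the $x$ displacement of $i$ from a root of its open cluster, and put $w_e=u_e+\chi_j-\chi_i$. Then $w$ vanishes on open bonds, $u\cdot w=N$, and $|w_e|\le1+d_i+d_j$. Otherwise put $w=0$.

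Given the open set, the weight of $\delta$ depends only on the open bonds, so it is invariant under translation along $w$. Thus $\partial_wf_*$ has mean zero. With $\mathbb E$ denoting the full average,
$$N(1-o(1))=\mathbb E\,u\cdot w=\mathbb E\,v\cdot w\le\big(N[R_L]\,\mathbb E|w|^2\big)^{1/2}\le CN[R_L]^{1/2}.\qquad∎$$

Let $(0,T_R)$ and $(0,T_{SG})$ be the largest intervals, possibly empty, on which $R=0$ and $P_0=0$ respectively. We have shown that
$$T_{SG}\le T_R\le10[|J|].\tag{6}$$
Static order thus forces a finite-temperature resistive transition, with no dynamic scaling ansatz.

Equation (6) is consistent with the estimates of Refs. [5,7], although $P_0$ refers to fluctuating twists and Ref. [5] to periodic boundaries. It makes a measured $T_R$ an upper bound on $T_{SG}$. The suggestion in Ref. [7] that spins and chiralities order together needs the opposite inequality, which we do not obtain.

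### B. Pinning and resistivity at low temperatures

We now drop all assumptions on the ordering.

**Theorem 2.** *Suppose that the couplings have a bounded density. For every $k$ there is a constant $C_k$ such that*
$$[R_L]\le C_kT^k\qquad\text{for }T\le\tfrac12\text{ and }L\ge C_k\ln(1/T).$$
*In particular, $R(T)$ vanishes faster than every power of $T$.*

A bond can slip cheaply only if many different states of its neighborhood have nearly equal free energies. Lemma 1 shows that these states are independent in many directions. Lemma 2 shows that such a multiple degeneracy is very unlikely.

Consider the box $|x|_\infty\le\rho$ and a bond $e_0$ at its center. Call $\theta$ an *equilibrium* if the torque $\tau_i=\sum_jJ_{ij}\sin(\theta_j-\theta_i)$ vanishes at all interior sites. The boundary spins are unrestricted. Let $c(\theta)=(\cos\delta_e)_e$ be the vector of bond cosines in the box.

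**Lemma 1.** *For every $k\ge1$ there are $\rho$ and $M$ with the following property. If the couplings are algebraically independent over $\mathbb Q$, then the vectors $c(\theta)$ of any $M$ equilibria with distinct values of $\cos\delta_{e_0}$ do not lie in an affine space of dimension $k$.*

*Proof.* Put $\nu=6k(k+2)$ and $\rho=50k(\nu+2)$. For an affine space $\mathcal A$ of dimension $k$, consider the set of values of $\cos\delta_{e_0}$ over equilibria with $c(\theta)\in\mathcal A$. As $J$ and $\mathcal A$ vary, these sets form a semialgebraic family. The number of their connected components is therefore uniformly bounded [15], say by $M-1$.

It suffices to show that the set contains no interval. Suppose that it does. Choose coordinates $y\in\mathbb R^k$ on $\mathcal A$ with $y_1=\cos\delta_{e_0}$, so that each $\cos\delta_e$ is an affine function $c_e(y)$.

*Step 1: an arc defined over a small field.* Put $U_e=e^{i\delta_e}$. A *local equation* is either a torque equation or the condition that the $U_e$ multiply to one around a plaquette. Its *data* are the couplings and the coefficients of $c_e$ on its bonds, at most $6(k+2)$ real numbers.

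Choose an equilibrium with coordinates $y^0$ such that $y_1^0$ is transcendental over the field generated by all the data. Start with $F=\mathbb Q$. Whenever adjoining the data of one local equation to $F$ lowers the transcendence degree of $F(y^0)$ over $F$, adjoin them. This happens at most $k$ times, so the final real field $F$ has transcendence degree at most $\nu$ over $\mathbb Q$.

Among the coordinates of $y^0$ choose a transcendence basis $t^0$ over $F$ that includes $y^0_1$. By construction, $t^0$ remains algebraically independent over the field $F'$ obtained by adjoining the data of any one local equation. By the implicit function theorem, $y^0$ extends to a real-analytic function $y(t)$ near $t^0$, algebraic over $F(t)$.

An analytic germ that is algebraic over $F'(t)$ and vanishes at $t^0$ vanishes identically. Indeed, the constant term of its minimal polynomial, after clearing denominators, vanishes at $t^0$ and so is zero.

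If $c_e(y^0)=\pm1$, it follows that $c_e(y(t))\equiv\pm1$, and we set $U_e=\pm1$. Otherwise $U_e=c_e\pm i\sqrt{1-c_e^2}$ continues analytically. By the same principle, all local equations hold identically in $t$.

Now fix the components of $t$ other than $y_1$ at nearby rational values. We obtain an analytic arc of equilibria, parametrized by $t=\cos\delta_{e_0}$, with $y(t)$ algebraic over $F(t)$.

*Step 2: separating constants.* Let $\bar F$ be the algebraic closure of $F$ in $\mathbb C$. Then $K_0=\bar F(t,y,U_{e_0})$ is the function field of a smooth projective curve over $\bar F$. Let $K=K_0\mathbb C$ be its constant field extension.

Put $V_e=U_e$ if $U_e\in K$, and $V_e=1$ otherwise. In the second case $U_e$ is quadratic over $K$ with conjugate $1/U_e$. Take the trace of the torque equations and the norm of the plaquette equations, from the field generated by all the $U_e$ down to $K$. This gives
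$$\sum_jJ_{ij}(V_{ij}-V_{ij}^{-1})=0,\tag{7}$$
and shows that the plaquette products of $V$ are roots of unity. Here $V_{ji}=V_{ij}^{-1}$.

Since $V_e+V_e^{-1}$ is affine in $y$, the zeros and poles of $V_e$ lie among the poles of $y$. These points are defined over $\bar F$. Riemann–Roch spaces commute with extension of constants [16], so
$$V_e=\gamma_eg_e,\qquad \gamma_e\in\mathbb C,\quad g_e\in K_0.$$
Normalize $g_e$ to equal one at a fixed rational point of the arc. Then $|\gamma_e|=1$, and the plaquette products of $\gamma$ are roots of unity.

*Step 3: locating poles.* Fix a pole $P$ of the nonconstant function $V_{e_0}$. The signed orders of the $V_e$ at $P$ sum to zero around each plaquette, so they are differences of a height function $h$ on the sites. Let $n_e$ be the absolute value of the order. It is the pole order of an element of the span of $1,y_1,\dots,y_k$, so it takes at most $k$ positive values.

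Every shell $r\le|x|_\infty\le r+1$ with $2\le r\le\rho-2$ contains a bond with $n_e>0$. Otherwise $h$ is constant on the shell, say zero. Among the sites inside the shell with $h\ne0$, choose one, $i$, with the largest $x$ coordinate. The site $i+\hat x$ then has exactly one bond with $n_e>0$, which contradicts Eq. (7).

We can therefore choose $\nu+1$ bonds with $n_e>0$ whose neighborhoods of radius $20k$ are disjoint and interior. Since $F$ has transcendence degree at most $\nu$, the couplings in one of these neighborhoods are algebraically independent over $F$.

In that neighborhood, consider the maximum of $n_e$ within the radii $0,20,\dots,20k$. Two consecutive maxima coincide. So there is a bond with order $n>0$ such that, within distance $20$ of it, all orders are at most $n$ and the couplings are algebraically independent over $F$.

*Step 4: counting dimensions.* Let $\Gamma$ be the graph of bonds with $n_e=n$, each oriented so that $V_e$ has a pole at $P$. In a local parameter taken from $K_0$, the leading coefficient of $V_e$ is $\gamma_e\alpha_e$ with $0\ne\alpha_e\in\bar F$. Near the chosen bond, the most singular term of Eq. (7) says that the complex flow $z_e=J_e\gamma_e\alpha_e$ on $\Gamma$ has zero divergence.

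Let $B$ be a ball of $\Gamma$, of radius at most $14$, around an endpoint of the chosen bond. Let $\partial B$ be its outer vertex boundary in $\Gamma$. For real numbers $\lambda_e$ on the bonds of $\Gamma$ that meet $B$, define
$$A\lambda=\operatorname{div}(z\lambda)\big|_B\in\mathbb C^B .$$
Let $\mathcal M$ be the real vector space of all $A\,d\chi$, where $d\chi_e=\chi_j-\chi_i$ and $\chi$ is real on $B\cup\partial B$. Then $\dim_{\mathbb R}\mathcal M\le|B|+|\partial B|-1$.

By algebraic independence, for every $\lambda$ there is a derivation $\mathsf D$ of $\mathbb R$ that vanishes on $F$ and has $\mathsf DJ_e=\lambda_eJ_e$. Extend it to $\mathbb C$ by $\mathsf Di=0$, so that it vanishes on $\bar F$. By Step 2, $\mathsf D\gamma_e/\gamma_e$ is purely imaginary and sums to zero around plaquettes. It therefore equals $i\,d\chi_e$ for some real $\chi$.

Applying $\mathsf D$ to $\operatorname{div}z=0$ gives
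$$A\lambda=-iA\,d\chi\in i\mathcal M\qquad\text{for every }\lambda .$$
Taking $\lambda$ to be a gradient shows that $\mathcal M\subset i\mathcal M$. Hence $\mathcal M$ is a complex subspace, and it contains the complex span of the range of $A$.

By connectedness, this span is $\mathbb C^B$ if $\partial B\neq\emptyset$, and has complex dimension $|B|-1$ otherwise. The second case would give $2(|B|-1)\le|B|-1$, which is impossible because $B$ then contains a bond. So $2|B|\le|B|+|\partial B|-1$, that is, $|\partial B|>|B|$.

The balls thus more than double at each step, and the ball of radius $15$ has more than $2^{15}$ sites. But it lies in a cube of $31^3<2^{15}$ sites. This is a contradiction. ∎

The next lemma is an analogue of the Wegner and Minami estimates [17]. Its proof uses Alexandrov's gradient-map argument [18].

**Lemma 2.** *Let $G$ be smooth and convex on $\mathbb R^k$, with $\nabla G\in[-1,1]^k$, and let $r,b>0$. Let $\Sigma$ be the set of $J$ for which some $y_0$ satisfies*
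$$G(J+h)\ge G(J)+y_0\cdot h+r|h|-b\quad\text{for all }h.\tag{8}$$
*Then the Lebesgue measure of $\Sigma$ is at most $(8b/r^2)^k$.*

*Proof.* Take $J\in\Sigma$ and $|y-y_0|\le r/2$. By Eq. (8), the function $G(J+h)-y\cdot h$ attains its minimum at some $|h|\le2b/r$. So $\nabla G$ maps the ball of radius $2b/r$ about $J$ onto a set containing a ball of radius $r/2$. The integral of $\det\nabla^2G$ over the first ball is thus at least the volume of the second.

The gradient is injective where the determinant is positive, so $\int\det\nabla^2G\le2^k$. Integrating over $J\in\Sigma$ gives $|\Sigma|(r/2)^k\le(2b/r)^k2^k$. ∎

*Proof of Theorem 2.* Fix $k$, and take $\rho$ and $M$ from Lemma 1. Constants may depend on $k$ and the coupling law, but not on $T$ or $L$. Since $R_L\le1$, we may assume that $T$ is small.

*Good bonds.* Fix $M$ disjoint closed arcs $\mathcal I_a\subset(0,\pi)$. In the box centered at a bond $e$, take configurations $\theta^1,\dots,\theta^M$ with $\delta_e(\theta^a)\in\mathcal I_a$. Add their largest interior torque to the largest $k\times k$ determinant
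$$\big|\det\big(c_{e'}(\theta^{a_m})-c_{e'}(\theta^{a_0})\big)_{e'\in S,\,1\le m\le k}\big|,$$
taken over all indices $a_0,\dots,a_k$ and all sets $S$ of $k$ bonds in the box. Let $\Theta_e(J)$ be the minimum of this sum over the configurations. By compactness and Lemma 1, $\Theta_e>0$ almost surely.

Call $e$ *good* if $\Theta_e\ge\epsilon$ and all couplings in its box satisfy $|J|\le1/\epsilon$. Otherwise call it *bad*. Let $K$ be the largest number of bonds whose boxes meet a given box. Fix $\epsilon$ so small that a bond is bad with probability at most $8^{-K}$.

*Good bonds are pinned.* Let $p_e$ be the smallest of the Gibbs probabilities of the events $\delta_e\in\mathcal I_a$. We claim that
$$[\,p_e\,\mathbf 1_{e\text{ good}}\,]\le C\big(T\ln(1/T)\big)^k.\tag{9}$$

Suppose that $e$ is good and $p_e\ge T^k$. Rotating an interior spin $i$ by an angle $s$ preserves the uniform measure and changes $H$ by at most $-s\tau_i+3s^2/\epsilon$. Hence $\langle e^{s\tau_i/T}\rangle\le e^{3s^2/(\epsilon T)}$. The Gibbs probability that some interior torque exceeds $\epsilon/2$ in modulus is therefore at most $Ce^{-\epsilon^3/(48T)}<T^k/2$.

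Divide the range of $c(\theta)$ into finitely many small cubes. For each $a$ there is then an event of Gibbs probability at least $T^k/C$ on which three things hold: $\delta_e\in\mathcal I_a$, all interior torques are at most $\epsilon/2$, and $c(\theta)$ lies in one cube. Let $\bar c_a$ be the conditional mean of $c(\theta)$ on this event.

Since $\Theta_e\ge\epsilon$, one of the above determinants formed from the $\bar c_a$ is at least $\epsilon/4$, provided the cubes are small enough in terms of $k$ and $\epsilon$. For the corresponding set $S$, the convex hull of the vectors $\bar c_a|_S$ contains a ball of radius $r=r(k,\epsilon)>0$.

View $G=T\ln Z$, where $Z$ is the partition function of the whole sample, as a function of the couplings in $S$. It is convex, and its gradient is $\langle c\rangle|_S\in[-1,1]^k$. Restricting to the $a$th event and using Jensen's inequality gives
$$G(J+h)-G(J)=T\ln\langle e^{h\cdot c/T}\rangle\ge h\cdot\bar c_a-b,\qquad b=T\ln(C/T^k).$$
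Convex combinations of these inequalities give Eq. (8).

Condition on the couplings outside $S$, apply Lemma 2 with the bound on the density, and sum over $S$. We find that $\mathrm{Prob}(e\text{ good},\,p_e\ge T^k)\le Cb^k$. This proves Eq. (9).

*Routing the current.* Let $D=1+\lceil k\log_2(1/T)\rceil$. In each plane of constant $z$, take $\lfloor L/D\rfloor$ disjoint strips, each made of $D$ consecutive lines in the $x$ direction. In a strip, let $\mathcal S$ be the set of plaquettes that can be reached from below its bottom line by crossing only bad bonds.

The bottom line minus the oriented boundary of $\mathcal S$ is a cycle that winds once along $x$ and has coefficients $0,\pm1$. All its bonds are good, except possibly those on the top line.

If it uses a given bad top bond, then a self-avoiding dual path starting there crosses $D$ bad bonds. There are at most $4^D$ such paths, and each crosses at least $D/K$ bonds with disjoint boxes. This event therefore has probability at most $4^D8^{-D}\le T^k$.

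Let $\Phi$ be the sum of all these cycles, multiplied by $L/\lfloor L/D\rfloor$. Then $|\Phi_e|\le2D$, and $\Phi\cdot w=u\cdot w$ for every $w\in\mathcal W$.

For a good bond, choose a smooth function $\zeta_e$ on the circle, with mean one and $0\le\zeta_e\le C$, supported in its least likely arc. For a bad bond put $\zeta_e=1$. Take
$$f=\sum_e\Phi_e\int_0^{\delta_e}(\zeta_e(s)-1)\,ds,$$
which is single valued. Then $u\cdot w+\partial_wf=\sum_e\Phi_e\zeta_e(\delta_e)w_e$, and Eqs. (4) and (9) give
$$[R_L]\le\frac1N\sum_e\big[\Phi_e^2\langle\zeta_e^2\rangle\big]\le CD^2\big(T\ln(1/T)\big)^k\le C'T^{k-1}.$$
Only $L\ge D$ and $L>2\rho+1$ were used. Since $k$ is arbitrary, the theorem follows. ∎

Theorem 2 excludes a residual resistivity, and also any power law $R\sim T^a$, whichever ordering scenario is correct. Routing around bad bonds is essential. In a Gaussian chain, Eq. (3) gives $[R_L]=[I_0(J/T)^{-2}]$, with $I_0$ the modified Bessel function, and this is only of order $T$.

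The argument is not special to three dimensions, however. It does not distinguish $T_R>0$ from a thermally activated resistivity.

## IV. Conclusions

For the 3D XY spin glass with RSJ dynamics, the vanishing of the linear resistivity at low temperatures, previously observed in finite samples, has been proved in the thermodynamic limit. The decay is faster than every power of $T$. At any temperature the resistivity is at most the weight of the configurations without spin-glass order. Together with the Ohmic behavior at high temperatures, this shows that a spin-glass phase implies a finite-temperature transition to exactly zero resistivity, at $T_R\ge T_{SG}$.

An unconditional proof that $T_R>0$ has not been obtained. By Theorem 1 it would follow from the purely static statement $T_{SG}>0$, whose analogue is open even for Ising spins on the cubic lattice [19]. The critical exponents and the nonlinear creep law of Ref. [7] are not addressed here.
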